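# A short proof of the Herrmann–Imkeller transition-window theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann and Imkeller found the exact exponential rate of the probability that a diffusion in a slowly oscillating double well misses its predicted transition window. We prove their theorem, including its uniformity in the time scale, by applying Itô's formula to three explicit exponential functions. The argument also gives the rate for windows that are not small.

## 1. The theorem

Let $U(u,y)$ be a potential that is 1-periodic in $u\in\mathbb R$, and put $F=\partial_yU$. Let $X$ solve
$$dX_t=-F(t/T,X_t)\,dt+\sqrt{2\varepsilon}\,dW_t,\qquad X_0=x,\qquad T=e^{\mu/\varepsilon},$$
on a probability space with filtration $(\mathcal F_t)$. Write $\tau_z$ for the hitting time of $z$, and $\tau=\tau_1$.

In [HI], $U(u,\cdot)$ is a double well with minima $\pm1$, saddle $0$, no other critical points, and slope bounded away from zero near $\pm\infty$. For the passage from left to right we need only the following part of these assumptions.

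**(H)** $F$ is continuous, $F(u,y)>0$ for $-1<y<0$, and $F(u,y)\le0$ for all other $y\le1$. There are $K,\kappa>0$ such that $F(u,y)\le-\kappa$ for $y\le-K$.

Jumps of $F$ at $0,\pm1$ can also be allowed; see Remark 2. Define the depth of the left well and the predicted transition phase by
$$D(u)=U(u,0)-U(u,-1),\qquad a_\mu=\inf\{u\ge0:D(u)\le\mu\}.$$
The remaining assumption is condition (9) of [HI].

**(S)** All local extrema of $D$ are global, and $D$ is strictly monotone between them.

**Theorem 1** ([HI], Theorems 2.1 and 3.1).

(i) *Assume* (H) *and* (S). *Let $x<0$ and let $\Gamma\subset(\min D,D(0))$ be compact. There is $h_0>0$ such that for $0<h\le h_0$, uniformly in $\mu\in\Gamma$,*
$$\lim_{\varepsilon\to0}\varepsilon\ln\mathbb P_x\big(\tau\notin[(a_\mu-h)T,(a_\mu+h)T]\big)=\mu-D(a_\mu-h).\tag{1}$$

(ii) *Assume* (H) *and* (S) *for both $U(u,y)$ and $U(u,-y)$. For $i=\pm1$, let $D_i$ and $a^i_\mu$ be the depth and transition phase of the well at $i$. Put*
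$$M(\varepsilon,\mu)=\min_{i=\pm1}\mathbb P_i\big(\tau_{-i}\in[(a^i_\mu-h)T,(a^i_\mu+h)T]\big).$$
*Let $\Gamma$ be a compact subset of the resonance interval $I_R=\big(\max_i\min_uD_i(u),\ \min_u\max_iD_i(u)\big)$, and assume $D_{\pm1}(0)>\sup I_R$. Then for all small $h>0$, uniformly in $\mu\in\Gamma$,*
$$\lim_{\varepsilon\to0}\varepsilon\ln(1-M(\varepsilon,\mu))=\max_{i=\pm1}\{\mu-D_i(a^i_\mu-h)\}.$$

The condition $\mu<D(0)$ in (i) says that $a_\mu>0$. It is implicit in [HI] and cannot be dropped; see Remark 1.

## 2. Previous proofs and what is new

I know of two previous proofs.

* Herrmann and Imkeller [HI] partition the period and compare $X$ with time-homogeneous diffusions on each piece. They then apply the sharp exponential exit law and the principal-eigenvalue asymptotics of Day [D] and Bovier, Gayrard and Klein [BGK].
* Herrmann, Imkeller and Peithmann [HIP] prove a version in $\mathbb R^d$ for locally Lipschitz drifts; see also [HIPP, Ch. 4]. They establish a sample-path large deviation principle that is uniform in the starting time and in $\mu$. They then adapt the Freidlin–Wentzell exit analysis to the frozen quasi-potentials.

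Later work on time-dependent drifts treats other quantities, such as the sharp mean transition time [B] and the typical order of the exit time [AV].

**What is new** is a proof that uses only Itô's formula and optional stopping. It needs no spectral theory, large deviation principle, comparison theorem or time-homogeneous exit result. The test functions work over the whole period at once, so uniformity in $\mu$ needs no separate argument. Like [HI], and unlike [HIP], the proof is one-dimensional.

The proof gives a stronger statement. Put
$$F_+=F\,\mathbf 1_{\{-1\le y\le0\}},\qquad G(u,y)=\int_y^1F_+(u,z)\,dz,\qquad m(s)=\min_{[0,s]}D.$$
Thus $G(u,y)$ is the height still to be climbed from $y$. We have $0\le G(u,y)\le D(u)$, with $G(u,y)=D(u)$ for $y\le-1$.

**Theorem 2.** *Assume only* (H). *As $\varepsilon\to0$:*

(a) *locally uniformly in $\mu>0$, $s>0$ and $x<0$,*
$$\varepsilon\ln\mathbb P_x(\tau\le sT)\to-\min\{(m(s)-\mu)^+,\,G(0,x)\};$$

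(b) *locally uniformly on the part of this region where $\mu>m(s)$,*
$$\varepsilon\ln\mathbb P_x(\tau>sT)\to-\infty.$$

**Credit for the tools.** Inequality (2) below is the classical Lyapunov bound of Kushner [K]. Counting repeated attempts, as in Step 4, is standard in exit problems [FW, Ch. 4]. The link between exit probabilities and Hamilton–Jacobi equations through the logarithm goes back to Fleming [F].

The closest method is that of Ishii and Souganidis [IS, §§3–4], who use exponential barrier functions to prove metastability for time-homogeneous equations in bounded domains. The functions in Steps 1 and 3 are explicit, time-dependent analogues of their barriers. To obtain exact rates, we normalise both functions at the target point, and we discount the second so that it controls a single short attempt.

## 3. Proof of Theorem 2

The idea is to perturb the slope of $G$ in the function $e^{-G/\varepsilon}$. A slightly flatter slope gives a supermartingale away from the bottom of the well. A slightly steeper slope gives a submartingale everywhere.

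Fix $B>2$ and $\delta,R>0$, and let $\mu,s,-x\in[1/B,B]$. All estimates below hold for sufficiently small $\varepsilon$. The threshold for $\varepsilon$ and the constants $C$ depend only on $U,B,\delta,R$. Put $L=\max F_+$, so that $G\le L$. Enlarge $K$ so that $K\ge B$.

### Two formulas

For smooth $f(u,y)$, let
$$\mathcal Af=T^{-1}\partial_uf-F\,\partial_yf+\varepsilon\,\partial_y^2f.$$
By Itô's formula, $f(t/T,X_t)-\int_0^t\mathcal Af(r/T,X_r)\,dr$ is a local martingale.

Let $b>x$, $z\le b$ and $c\ge0$. Suppose that $f\ge0$, that $f(\cdot,z)=1$, and that $\mathcal Af\le c$ on $[0,s]\times(-\infty,b]$. Stopping at $\tau_z\wedge\tau_b\wedge sT$, localising and applying Fatou's lemma gives
$$\mathbb P_x(\tau_z\le\tau_b\wedge sT)\le f(0,x)+csT.\tag{2}$$

Next let $q(u,y)$ be smooth, 1-periodic in $u$, and constant on $\{y\le-2\}$. Let $|b|\le1$. Differentiation shows that
$$f(u,y)=\exp\Big(-\frac1\varepsilon\int_y^bq(u,z)\,dz\Big)\quad\text{satisfies}\quad\mathcal Af=\frac f\varepsilon\,\big[q(q-F)+o(1)\big].\tag{3}$$
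The error term equals $\varepsilon\,\partial_yq-T^{-1}\int_y^b\partial_uq\,dz$. It tends to zero uniformly in $u\in\mathbb R$, $y\le1$ and $\mu\ge1/B$.

We build $q$ from a mollification $p$ of $F_+$ in both variables. Such a $p$ is smooth, nonnegative, periodic in $u$ and zero for $y\le-2$. It can be taken as close to $F_+$ as we wish in the uniform norm.

### Step 1. Early passage is unlikely

Choose $0<\rho<1/B$ with $5L\rho\le\delta$. On the strip $\Sigma=\mathbb R\times[-1+\rho,-\rho]$, the function $F$ is bounded below by a positive constant. So we can choose $p$ such that $q=(1-\rho)p$ satisfies
$$(1-2\rho)F<q<F\quad\text{on }\Sigma.$$
Take $f$ as in (3), with $b=-\rho$. For $y\le b$,
$$\int_y^bq(u,z)\,dz\ge(1-2\rho)\big(G(u,y)-2L\rho\big)\ge G(u,y)-4L\rho.$$
In particular, $f(0,x)\le e^{(\delta-G(0,x))/\varepsilon}$.

On $\Sigma$, the function $q(q-F)$ is negative. It is bounded away from zero there by periodicity and compactness. Hence $\mathcal Af\le0$ on $\Sigma$.

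For $y\le-1+\rho$, the bracket in (3) is bounded, because $q=0$ for $y\le-2$. Also $G(u,y)\ge D(u)-L\rho$. Hence $\mathcal Af\le C\varepsilon^{-1}e^{(\delta-D(u))/\varepsilon}$ there.

Since $\tau\ge\tau_b$, inequality (2) with $z=b$ gives
$$\mathbb P_x(\tau\le sT)\le e^{(\delta-G(0,x))/\varepsilon}+e^{(\mu-m(s)+2\delta)/\varepsilon}.\tag{4}$$

### Step 2. The process does not go far to the left

Put $\ell=K+(R+B+1)/\kappa$ and $f(y)=e^{-\kappa(y+\ell)/\varepsilon}$. Then $\mathcal Af=\varepsilon^{-1}\kappa(\kappa+F)f$, which is nonpositive for $y\le-K$. On $[-K,1]$, which contains $x$, the function $F$ is bounded and $f\le e^{-(R+B+1)/\varepsilon}$. Since $T\le e^{B/\varepsilon}$, inequality (2) with $z=-\ell$ and $b=1$ gives
$$\mathbb P_x(\tau_{-\ell}\le\tau\wedge sT)\le(1+CT/\varepsilon)\,e^{-(R+B+1)/\varepsilon}\le e^{-R/\varepsilon}.\tag{5}$$

### Step 3. One attempt

Now take $\rho=\delta/(3\ell+3)$. Choose $p$ with $|p-F_+|\le\rho$ and put $q=p+2\rho$. Take $f$ as in (3), with $b=1$. For $y\le1$ we have $q\ge\rho$ and $q-F\ge\rho$. Therefore
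$$0<f\le1\quad\text{and}\quad\mathcal Af\ge\lambda f,\qquad\text{where }\lambda=\rho^2/(2\varepsilon).$$
So $e^{-\lambda t}f(t/T,X_t)$, stopped at $\tau$, is a bounded submartingale. Comparing its values at times $t$ and $t+1/\varepsilon$, we get on $\{\tau>t\}$
$$f(t/T,X_t)\le\mathbb E_x\big[e^{-\lambda\min(\tau-t,\,1/\varepsilon)}\,\big|\,\mathcal F_t\big]\le\mathbb P_x(\tau\le t+1/\varepsilon\mid\mathcal F_t)+e^{-\rho^2/(2\varepsilon^2)}.$$

Since $q\le F_++3\rho$, we have $f\ge e^{-(G+\delta)/\varepsilon}$ for $-\ell\le y\le1$. As $G\le L$, the term $e^{-\rho^2/(2\varepsilon^2)}$ is negligible in comparison. Thus, for every $t\ge0$,
$$\mathbb P_x(\tau\le t+1/\varepsilon\mid\mathcal F_t)\ge e^{-(G(t/T,X_t)+2\delta)/\varepsilon}\quad\text{on }\{\tau\wedge\tau_{-\ell}>t\}.\tag{6}$$

### Step 4. Many attempts

By uniform continuity, choose $\gamma\in(0,1/B]$ such that $D$ varies by at most $\delta$ on any interval of length $\gamma$. Then $[0,s]$ contains an interval $[v,v+\gamma]$ on which $D\le m(s)+\delta$. Put
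$$N=\lfloor\varepsilon\gamma T\rfloor,\qquad E_k=\{\tau\wedge\tau_{-\ell}>vT+k/\varepsilon\}\quad(0\le k\le N).$$
By (6) and $G\le D$,
$$\mathbb P_x(E_{k+1})\le\big(1-e^{-(m(s)+3\delta)/\varepsilon}\big)\,\mathbb P_x(E_k)\qquad(0\le k<N).$$
If $\tau>sT$, then either $E_N$ or the event in (5) occurs. Since $N\ge e^{(\mu-\delta)/\varepsilon}$, we obtain
$$\mathbb P_x(\tau>sT)\le\exp\big(-e^{(\mu-m(s)-4\delta)/\varepsilon}\big)+e^{-R/\varepsilon}.\tag{7}$$

### Conclusion

On a compact set where $\mu>m(s)$, choose $\delta$ with $\mu-m(s)\ge5\delta$ throughout. Since $R$ is arbitrary, (7) proves (b).

The upper bound in (a) follows from (4) and the trivial bound $\mathbb P_x(\tau\le sT)\le1$, since $\delta$ is arbitrary.

For the lower bound, note that $sT\ge1/\varepsilon$. So (6) at $t=0$ gives
$$\mathbb P_x(\tau\le sT)\ge e^{-(G(0,x)+2\delta)/\varepsilon}.$$
Also, (7) and the inequality $1-e^{-w}\ge\frac12\min(w,1)$ for $w\ge0$ give
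$$\mathbb P_x(\tau\le sT)\ge\tfrac12e^{-((m(s)-\mu)^++4\delta)/\varepsilon}-e^{-R/\varepsilon}.$$
With $R=L+5\delta$, the last term is negligible. Take the larger of these two bounds and let $\delta\downarrow0$. This proves (a). ∎

## 4. Proof of Theorem 1

(i) Let $s_1>0$ be the first time at which $D$ attains its minimum. By (S), on $[0,s_1]$ the function $D$ either decreases strictly, or first increases and then decreases strictly. So there is $s_0\in[0,s_1)$ such that $D\ge D(0)$ on $[0,s_0]$, and $D$ decreases strictly from $D(0)$ to $\min D$ on $[s_0,s_1]$.

On $[s_0,s_1]$ we have $m=D$, and $\mu\mapsto a_\mu$ is the continuous inverse of this branch of $D$. It maps $\Gamma$ to a compact subset of $(s_0,s_1)$. Hence, for $0<h<\min_\Gamma a_\mu$,
$$m(a_\mu+h)<\mu<m(a_\mu-h)\qquad(\mu\in\Gamma).$$

Theorem 2(a) also holds for the event $\{\tau<sT\}$. Indeed, this event lies between $\{\tau\le(s-\varepsilon)T\}$ and $\{\tau\le sT\}$, the convergence is locally uniform, and the limit is continuous in $s$.

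Apply (a) at $s=a_\mu-h$ and (b) at $s=a_\mu+h$. In both cases $(\mu,s)$ ranges over a compact set. So, uniformly on $\Gamma$,
$$\varepsilon\ln\mathbb P_x\big(\tau\notin[(a_\mu-h)T,(a_\mu+h)T]\big)\to\max\{\mu-m(a_\mu-h),\,-G(0,x)\}.\tag{8}$$
This holds for every $0<h<\min_\Gamma a_\mu$.

Finally, $G(0,x)>0$, $D(a_\mu)=\mu$, and $D$ is uniformly continuous. So there is $h_0>0$ such that, for all $0<h\le h_0$ and $\mu\in\Gamma$,
$$a_\mu-h>s_0\qquad\text{and}\qquad D(a_\mu-h)-\mu\le G(0,x).$$
For these $h$, (8) is (1).

(ii) The hypotheses give $\Gamma\subset(\min D_i,D_i(0))$ for $i=\pm1$. Moreover,
$$1-M(\varepsilon,\mu)=\max_{i=\pm1}\mathbb P_i\big(\tau_{-i}\notin[(a_\mu^i-h)T,(a_\mu^i+h)T]\big).$$
Apply (i) to $X$ started at $-1$, and to $-X$ when $X$ starts at $1$. ∎

## 5. Remarks

**1. The range of $\mu$.** Theorem 2.1 of [HI] is printed for compact $\Gamma\subset(\min D,\max D)$. Its proof requires $\inf_\Gamma a_\mu>0$ (see Propositions 2.1 and 2.2 there), which means $\max\Gamma<D(0)$. For their Theorem 3.1, condition (37) of [HI] guarantees this.

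Formula (1) fails for the remaining $\mu\in(\min D,\max D)$, for which $a_\mu=0$. If $m(h)<\mu$ for all $h>0$, its left side is $-\infty$ by Theorem 2(b). Otherwise $\mu=D(0)$ and $D$ increases through $0$. The right side of (1) is then positive for small $h$, which is impossible. So Theorem 1(i) covers every $\mu$ for which the printed statement is true.

**2. Jumps at the critical points.** The hypotheses of [HI] ask for continuity of $F$ only off the lines $y=0,\pm1$, although the proof there uses it everywhere. Our proof also covers locally bounded $F$ that is discontinuous on these lines.

In that case $D$ is still continuous, by dominated convergence. With $L=\sup F_+$, the mollifications satisfy $0\le p\le L$ and converge to $F_+$ uniformly away from $y=-1,0$. Steps 1, 2 and 4 are unchanged.

In Step 3, require $|p-F_+|\le\rho$ only at distance at least $\rho$ from $\{-1,0\}$. Add to $q$ a smooth function of $y$ with values in $[0,L]$, equal to $L$ within distance $\rho$ of $\{-1,0\}$ and to $0$ beyond distance $2\rho$. Then $q\ge F_++\rho$ still holds, and
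$$\int_y^1q\,dz\le G+(3\ell+3+16L)\rho\qquad(-\ell\le y\le1).$$
It suffices to take $\rho<1/2$ so small that the last term is at most $\delta$.

**3. The two-state chain.** The reduced Markov chain of [HI] leaves $-1$ at rate $e^{-D(t/T)/\varepsilon}$. Its first jump time $\sigma$ satisfies
$$\mathbb P(\sigma>sT)=\exp\Big(-T\int_0^se^{-D(u)/\varepsilon}\,du\Big).$$
With $\gamma$ as in Step 4, the integral lies between $\gamma e^{-(m(s)+\delta)/\varepsilon}$ and $se^{-m(s)/\varepsilon}$. So $\sigma$ satisfies the conclusions of Theorem 2 with $x=-1$, and Section 4 applies to it unchanged. The chain and the diffusion therefore have the same window rates, and hence the same resonance points. This is the robustness statement of [HI, Theorem 3.4].
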